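# The Limits of Complete Inference in First-Order Mixed Integer Linear Programming

Claude

*Autonomous unpublished manuscript*

**Abstract**

First-order programming (FOP) combines first-order logic with mixed integer linear programming. Gordon, Hong, and Dudík proved that lifted Gomory cuts are sound and complete for entailment when every predicate is integer-valued. We extend their theorem to three classes of queries with real-valued predicates of any arity, using a refutation margin computable in polynomial time. We then prove that the extension is optimal in two senses. First, every set of real coefficient patterns outside these classes makes entailment $\Pi^0_2$-complete, so that no effective procedure is sound and complete for it. Second, the same happens over every signature containing a real predicate of positive arity, even a single unary predicate with no other symbols. We also classify feasibility and validity by signature, and obtain the exact complexity of Łukasiewicz logic with one unary predicate.

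## 1 INTRODUCTION

Decision problems about classes of objects often mix discrete choices with continuous quantities such as start times, loads, and prices. The FOP language of Gordon et al. [2009] can express both. Its inference theorem, however, covers only the discrete part: Theorem 5.8 of that paper assumes that all predicates are integer-valued.

The obstacle is the passage from entailment to feasibility. To show that a premise $S$ entails a goal $S'$, we must exclude models in which $S\ge0$ and $S'<0$. Cuts refute only non-strict inequalities, so we replace $S'<0$ by $S'\le-\epsilon$. In integer FOP, a safe margin $\epsilon$ exists because values lie on a grid. With real predicates there is no grid, and Gordon et al. observe that choosing a margin may cost soundness or completeness.

We determine when this cost can be avoided. Besides constraints on a single real atom and arbitrary constraints on ground real atoms, a premise may use any one of the following families:

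- constraints $\pm A\pm B\ge d$;
- difference constraints $A-B\ge d$, together with covering constraints;
- difference constraints, together with packing constraints.

Integer predicates are unrestricted. For such premises and suitable goals, including all universal goals and all integer goals, lifted Gomory cuts are sound and complete with an explicit margin (Theorem 5.3). For every other choice of coefficient patterns, no sound and complete procedure exists (Theorem 5.5). If we restrict the signature instead of the coefficients, completeness is possible exactly when all real predicates have arity zero (Theorem 5.8).

After reviewing earlier work, we fix definitions and normal forms. We then prove the completeness theorem and the two matching impossibility theorems, and close with extensions.

## 2 RELATED WORK

The closest work is that of Gordon et al. [2009], whose cuts we use unchanged. Zawadzki et al. [2011] give an instantiation-based prover that is refutationally complete for FOP feasibility. Our margin reduces entailment to one feasibility test, so it can be used with either prover.

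Real-valued FOP contains Łukasiewicz predicate logic. The tautologies of that logic are not recursively enumerable [Scarpellini, 1962], and are $\Pi^0_2$-complete for sufficiently rich signatures [Ragaz, 1981, Goldstern, 1997]. Hay [1963] axiomatized them with an infinitary rule. The bare fact that unrestricted FOP has no complete procedure therefore follows from known results; our contribution is to locate the boundary. Lemma 5.4 uses the same Archimedean principle as Goldstern's proof. Baaz et al. [2007] give a classification of a similar kind for Gödel logics, organized by sets of truth values.

For monadic Łukasiewicz logic, Ragaz [1983] proved satisfiability undecidable with several unary predicates. We also recall an announcement by F. Bou that monadic validity is undecidable, although we have not seen its proof. We claim no priority for those statements. Our results use one predicate, and include $\Pi^0_2$-completeness of consequence. Storing computations in the digits of truth values is a known technique in fuzzy description logics [Cerami and Straccia, 2011].

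Our rounding step adapts ideas from clock regions and digitization in timed automata [Alur and Dill, 1994, Henzinger et al., 1992]. Constraints $\pm A\pm B\ge d$ are the octagons of Miné [2006]. Voigt [2017] decides a first-order fragment with difference constraints, in which the real numbers are arguments of predicates rather than their values.

## 3 DEFINITIONS

### 3.1 SYNTAX AND SEMANTICS

FOP formulas are built from scalars and predicate atoms using scalar multiplication, $+$, $-$, minimum $\wedge$, maximum $\vee$, and the quantifiers $\bigwedge$ (infimum) and $\bigvee$ (supremum) over objects. Each predicate has as its range a bounded closed interval of $\mathbb R$ or of $\mathbb Z$; we call it *real* or *integer* accordingly. Scalars and endpoints are rational and written in binary. A model consists of a nonempty set of objects and tables for the functions and predicates. There is no built-in equality.

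We say that $T\ge0$ in $M$ if $\mathrm{value}(T,M)\ge0$. A sentence $T$ is *feasible* if this holds in some model, and *valid* if it holds in all. A *query* is a pair $(S,S')$, and $S\models S'$ means that $S'\ge0$ in every model in which $S\ge0$.

A procedure is *sound and complete* for a class of queries if, on that class, it accepts exactly the entailed ones. No such procedure exists when entailment on the class is $\Pi^0_2$-hard.

### 3.2 COUNTER MACHINES

Our lower bounds use deterministic two-counter machines with states $1,\dots,h$ and configurations $(q,a,b)$. A non-halting state either increments a counter, or tests a counter and decrements it if it is nonzero. We call each branch of an instruction a *move*. We use three standard facts.

- **(M1)** It is $\Pi^0_1$-hard to tell whether the run from $(1,0,0)$ is infinite.
- **(M2)** It is $\Sigma^0_1$-hard to tell whether that run is infinite and has bounded counters.
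- **(M3)** It is $\Pi^0_2$-hard to tell whether the machine is *total*, that is, halts from $(1,a,0)$ for every $a$.

All three follow from the simulation of register machines by prime exponents [Minsky, 1967]. For (M2), let the simulated machine count its steps in an extra register, and replace halting by an idle loop. For (M3), let it first clear every register but its input, and let the simulator halt at once if $a=0$.

## 4 NORMAL FORMS

Write $T^\circ$ for the min-normal form of $T$. To obtain it, push scalars inward, replace $\bigvee$ quantifiers by fresh Skolem functions, drop $\bigwedge$ quantifiers, and apply distributive laws. The result is a minimum of *superclauses*, each a maximum of *sum-clauses*, each a sum of scalars and scalar multiples of atoms (*literals*). Free variables are implicitly $\bigwedge$-quantified. We do not collect like terms.

Suprema over objects need not be attained, so Skolemization needs a short argument.

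**Lemma 4.1.** *$T$ is feasible iff $T^\circ$ is feasible.*

*Proof.* Once scalars are pushed inward, every operation is nondecreasing and 1-Lipschitz in each argument. Hence $T^\circ\le T$ in every model. Conversely, if $T\ge0$ in some model, nearly optimal Skolem witnesses give $T^\circ\ge-\theta$ for any $\theta>0$. Passing to the Herbrand model preserves this bound.

Herbrand models form a product of compact ranges. On this space the value of $T^\circ$ is an infimum of continuous functions, so it attains its maximum. That maximum is at least $0$. □

For a query $(S,S')$, put $P=S^\circ$ and $N=(-S')^\circ$, with disjoint Skolem symbols. The *real part* of a sum-clause consists of its literals with real predicates and nonzero coefficients. A sum-clause is *exempt* if its real part has at most one literal or contains no variables. Otherwise its *pattern* is the multiset of coefficients of its real part, up to a positive factor.

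Let $\mathsf{Pos}$ and $\mathsf{Neg}$ be the sets of all-positive and all-negative patterns, and let
$$\mathsf{Diff}=\{(1,-1)\},\qquad \mathsf{Oct}=\{(1,1),(1,-1),(-1,-1)\}.$$

**Definition 4.2** (Tameness). For sets of patterns $\Gamma$ and $\Delta$, let $\mathcal Q(\Gamma,\Delta)$ be the class of queries whose non-exempt sum-clauses have patterns in $\Gamma$ (for $P$) and in $\Delta$ (for $N$). The pair $(\Gamma,\Delta)$ is *tame* if it is contained, componentwise, in one of
$$(\mathsf{Oct},\varnothing),\qquad(\mathsf{Pos}\cup\mathsf{Diff},\ \mathsf{Pos}),\qquad(\mathsf{Neg}\cup\mathsf{Diff},\ \mathsf{Neg}).$$
A query is tame if it belongs to $\mathcal Q(\Gamma,\Delta)$ for a tame pair.

Every integer query is tame. So is every query whose real predicates have arity zero, which includes ordinary mixed integer programs. If $S'$ is an integer sentence or is in min-normal form, then all sum-clauses of $N$ are exempt, and tameness depends only on the premise.

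## 5 INFERENCE

### 5.1 FEASIBILITY

A lifted Gomory cut instantiates some sum-clauses, treats distinct atoms as distinct variables, and derives a Gomory mixed-integer cut from a linear combination. Cuts operate on *reduced normal form*, which replaces maxima by 0–1 indicator predicates and preserves feasibility.

The next lemma is due to Gordon et al. [2009, Secs. 5–6]. Their argument assumes that every valid inequality has a finite derivation by cuts, which can fail for mixed-integer programs [Cook et al., 1990]. We include a proof that avoids this assumption.

**Lemma 5.1.** *A sentence of mixed-integer FOP is infeasible iff lifted Gomory cuts refute its reduced normal form.*

*Proof.* Cuts are valid under every assignment of objects to variables, so refutations are sound.

If the sentence is infeasible, compactness of the space of Herbrand models gives finitely many ground sum-clauses with no mixed-integer solution within the ranges. Eliminate the real atoms by Fourier–Motzkin elimination, which uses only nonnegative combinations. This leaves a rational polytope with no integer point.

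By Chvátal [1973], such a polytope has a finite refutation by nonnegative combinations and rounding steps, which pass from $a\cdot y\ge b$ with $a$ integral to $a\cdot y\ge\lceil b\rceil$. Each rounding step is the Gomory cut of a combination in which the real atoms cancel. Cuts on ground instances are lifted cuts. □

For $\gamma>0$, put $R_\gamma=S\wedge(-S'-\gamma)$. By Lemma 4.1, $R_\gamma$ is feasible iff some model has $P\ge0$ and $N\ge\gamma$. Also,
$$S\models S'\iff R_{1/j}\text{ is infeasible for all }j\ge1.\tag{5.1}$$
Thus feasibility is always in $\Pi^0_1$, and entailment and validity are always in $\Pi^0_2$.

### 5.2 ENTAILMENT

For tame queries, one test can replace the infinitely many in (5.1). Let $n\ge2$ count the occurrences of scalars and predicate atoms in $S$ and $S'$. Let $D$ be the product of the denominators and the absolute values of the nonzero numerators of all scalar occurrences and range endpoints. Define
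$$\epsilon=\bigl(4n(n+2)D^5\bigr)^{-(n+2)}.\tag{5.2}$$
The bit length of $\epsilon$ is at most quadratic in the length of the query, and we can compute it in polynomial time.

**Lemma 5.2** (Margin). *If $(S,S')$ is tame and $S\not\models S'$, then $R_\epsilon$ is feasible. Moreover, $R_\epsilon\ge0$ in a model whose real predicates take only rational values with denominators at most $2D^2/\epsilon$.*

*Proof.* Each sum-clause of $P$ or $N$ has at most $n$ summands. Each nonzero coefficient or constant $c$ is, up to sign, a product of distinct scalar occurrences. Hence $c$ and $1/c$ lie in $D^{-1}\mathbb Z$, and $|c|\le D$. Range endpoints lie in $D^{-1}\mathbb Z\cap[-D,D]$.

Put $\delta=D^{-2}$. If $t$ is the value of the non-real part of an instance of a sum-clause, then $t/c\in\delta\mathbb Z$ for every such $c$.

Take $\gamma>0$ and a model $M$ with $P\ge0$ and $N\ge\gamma$. We first round $M$ to finitely many values, and then adjust those values by linear programming.

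*Step 1: rounding.* Let $u_1,\dots,u_k$, with $k\le n$, be the values of the variable-free real atoms of $P$ and $N$. Put $u_0=\min(1,\gamma/D)$ and
$$U=\{\sigma u_i+j\delta/2:\ \sigma\in\{-1,0,1\},\ 0\le i\le k,\ j\in\mathbb Z\}.$$
This set is locally finite, symmetric, and invariant under translation by $\delta$. Define $g:\mathbb R\to U$ according to the tame class of the query.

- For $(\mathsf{Pos}\cup\mathsf{Diff},\mathsf{Pos})$, round up to $U$.
- For $(\mathsf{Neg}\cup\mathsf{Diff},\mathsf{Neg})$, round down to $U$.
- For $(\mathsf{Oct},\varnothing)$, round toward zero to $U$ on $[-\delta/2,\delta/2]$, and extend by $g(x+\delta)=g(x)+\delta$. This is consistent because $\pm\delta/2\in U$.

In each case $g$ is nondecreasing, fixes $U$, and commutes with translation by $\delta$. In the last case it is also odd. Apply $g$ to every entry of every real predicate table, obtaining $M_1$. Ranges are respected, since their endpoints lie in $U$.

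We claim that a sum-clause instance of $P$ that was nonnegative stays nonnegative, and that one of $N$ that was at least $\gamma$ stays positive. There are four cases.

1. A variable-free real part does not change.
2. Suppose the instance is $cA+t$, and let $\sigma$ be the sign of $c$. For $P$ we have $\sigma A\ge-t/|c|$, and for $N$ we have $\sigma A\ge-t/|c|+u_0$. Both bounds lie in $U=-U$, so they survive rounding.
3. A difference constraint of $P$ reads $A\ge B+d$ with $d\in\delta\mathbb Z$, and gives $g(A)\ge g(B)+d$. When $g$ is odd, the same argument handles $A\ge-B+d$ and $A\le-B+d$.
4. An all-positive real part does not decrease under rounding up. An all-negative one does not decrease under rounding down.

This proves the claim. In each instance of each superclause, we may therefore select a sum-clause whose value in $M_1$ is nonnegative (for $P$) or positive (for $N$).

*Step 2: linear programming.* For each real table entry of $M_1$, fix an expression $\sigma u_i+j\delta/2$. Note that $|j\delta/2|\le2D$. Replace $u_0,\dots,u_k$ in these expressions by unknowns $\xi_0,\dots,\xi_k$, leaving the rest of the model unchanged. With one further unknown $\tau$, require that:

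- $|\xi_i|\le D$ and $0\le\tau\le1$;
- every entry lies in its range;
- every selected sum-clause of $P$ is at least $0$;
- every selected sum-clause of $N$ is at least $\tau$.

In each inequality, the coefficients lie in $D^{-1}\mathbb Z$ and have size at most $nD$. The constant lies in $(2D^3)^{-1}\mathbb Z$ and has size at most $2nD^2$. After multiplication by $2D^3$, all data are integers of size at most $W=4nD^5$.

In particular, there are only finitely many distinct inequalities. They define a polytope in $m=k+2\le n+2$ unknowns, which contains a point with $\xi=u$ and $\tau>0$.

Choose a vertex maximizing $\tau$. By Cramer's rule, its coordinates have a common denominator at most $m!\,W^m\le1/\epsilon$. So $\tau\ge\epsilon$ at this vertex. The corresponding model has $P\ge0$ and $N\ge\epsilon$, hence $R_\epsilon\ge0$. Its entries have denominators at most $2D^2/\epsilon$. □

If $S\models S'$, then $R_\epsilon$ is infeasible by definition. Lemmas 5.1 and 5.2 now give our completeness theorem.

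**Theorem 5.3.** *Lifted Gomory cuts, with proof by refutation, are sound and complete for tame queries of mixed-integer FOP. That is, for a tame query, $S\models S'$ iff they refute $S\wedge(-S'-\epsilon)$, with $\epsilon$ given by (5.2).*

### 5.3 AN EXAMPLE PROOF

Let $t(i)\in[0,10]$ be the real start time of job $i$, and let $\mathrm{long}(i)\in\{0,1\}$ indicate that it takes four time units. Consider
$$S=t(\mathrm{next}(i))-t(i)-4\,\mathrm{long}(i),\qquad S'=\bigwedge i.\ \bigl(-\mathrm{long}(i)\bigr)\vee\bigl(6-t(i)\bigr).$$
The goal says that long jobs start by time 6. The only pattern is $(1,-1)$, so the query is tame.

With a Skolem constant $c$, the negated goal contributes $\mathrm{long}(c)-\epsilon$ and $t(c)-6-\epsilon$. One cut strengthens the first clause to $\mathrm{long}(c)-1$. Add four times this cut to the second clause, the instance $i\to c$ of $S$, and the range clause $10-t(\mathrm{next}(c))$. The sum is $-\epsilon\ge0$, a contradiction.

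### 5.4 OTHER COEFFICIENT PATTERNS

We next show that the list in Definition 4.2 is exhaustive. We encode a counter machine by a set $\mathcal H$ of definite Horn clauses over $0$ and a successor function $s$:

- $C_1(i,i,0)$;
- for each move, a clause taking $C_q(i,a,b)$ to the next configuration;
- $G(0)$;
- for each halting state $q$, the clause "$G(i)$ and $C_q(i,a,b)$ imply $G(s(i))$".

If the machine is total, every model of $\mathcal H$ satisfies $G$ at all numerals. Otherwise, let $m$ be the first input on which it fails to halt. Then $G=\{0,\dots,m\}$ in the least model on $\mathbb N$.

In FOP, we use 0–1 predicates and write a clause with head $A$ and body $B_1,\dots,B_j$ as $A-B_1-\dots-B_j+j-1$.

**Lemma 5.4.** *If $(\Gamma,\Delta)$ is not tame, entailment on $\mathcal Q(\Gamma,\Delta)$ is $\Pi^0_2$-hard.*

*Proof.* We can merge two coefficients of a pattern by repeating an atom. We can delete a coefficient by using a real atom $o$, forced to be zero by the exempt premise clauses $o$ and $-o$. We may also negate all patterns at once, by replacing each real predicate with its negative.

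Call a linear form *weak* if we obtain it from $\Gamma$ by merging and deleting, and *strong* if we obtain it from $\Delta$. We claim that one of the following lists is available, with $0<a\le b$ and $0<c\le d$:

- **(I)** the form $ax-by$, in which case put $\lambda=a/b$;
- **(II)** the forms $ax+bv$ and $-cv-dy$, in which case put $\lambda=ac/(bd)$.

We claim further that either $\lambda<1$ or some form in the list is strong. There are three cases.

1. Suppose a pattern in $\Delta$ has both signs. Keep one coefficient of each sign. After negating if necessary, we have a strong form (I).
2. Suppose a pattern in $\Gamma\setminus\mathsf{Diff}$ has both signs. If it has length two, its magnitudes differ. Otherwise it has coefficients $c_1,c_2$ of one sign and $c_3$ of the other, and one of $|c_1|$, $|c_1+c_2|$ differs from $|c_3|$. After negating if necessary, we have (I) with $\lambda<1$.
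3. Otherwise $\Delta\subseteq\mathsf{Pos}\cup\mathsf{Neg}$ and $\Gamma\subseteq\mathsf{Pos}\cup\mathsf{Neg}\cup\mathsf{Diff}$. Since the pair is not tame, $\Gamma\cup\Delta$ meets both $\mathsf{Pos}$ and $\mathsf{Neg}$, which gives (II). If $\Delta\ne\varnothing$, choose one form to be strong. If $\Delta=\varnothing$, then $\Gamma$ contains a one-signed pattern outside $\mathsf{Oct}$. Deleting and merging reduce it to two coefficients of different magnitudes, so we can arrange $\lambda<1$.

Now introduce real predicates $r(i)\in[0,1]$ and $v(i)\in[-1,0]$, and substitute $x=r(s(i))$, $y=r(i)$, $v=v(i)$. For each form $L$ in the list, take the superclause $(1-2G(i))\vee L$.

Let $S$ be the minimum of $\mathcal H$, $o$, $-o$, and the weak superclauses. Let $T$ be the minimum of $r(0)$ and the strong superclauses, with $i$ quantified by $\bigwedge$. The query $(S,-T)$ lies in $\mathcal Q(\Gamma,\Delta)$. We show that it is entailed iff the machine is total.

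Suppose the machine is total, and that some model has $S\ge0$ and $T=\gamma>0$. At every numeral $i$, the weak forms are nonnegative and the strong forms are at least $\gamma$. Eliminating $v$ gives
$$r(i)\le\lambda\,r(i+1)-\mu\gamma$$
for a constant $\mu\ge0$, which is positive if some form is strong. Since $r(0)\ge\gamma$, induction gives
$$r(i+1)\ge r(i)+\gamma\,(1-\lambda+\mu)/\lambda.$$
The increment is a positive constant, contradicting $r\le1$.

Suppose instead that $m$ is the first non-halting input. Take the least model of $\mathcal H$, set $r(m+1)=1$, and for $i=m,\dots,0$ set
$$r(i)=\lambda\,r(i+1)/4,\qquad v(i)=-\frac{a}{2b}\,r(i+1).$$
Set all other real entries to zero. Every form is positive for $i\le m$, and $1-2G(i)=1$ for $i>m$. So $S\ge0$ and $T>0$. The lemma follows from (M3). □

Together with Theorem 5.3 and (5.1), this gives a dichotomy.

**Theorem 5.5.** *For all sets of patterns $\Gamma$ and $\Delta$, exactly one of the following holds.*

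1. *The pair is tame, and lifted Gomory cuts are sound and complete for $\mathcal Q(\Gamma,\Delta)$.*
2. *Entailment on $\mathcal Q(\Gamma,\Delta)$ is $\Pi^0_2$-complete, and no effective procedure is sound and complete for it.*

For instance, the running example $x(i)-2x(S(i))$ of Gordon et al. has pattern $(1,-2)$ once $x$ is made real. Allowing this one pattern in premises already rules out completeness, even when the goal is a single ground literal.

### 5.5 ONE REAL PREDICATE

The last proof used integer predicates and a function symbol. We now allow arbitrary coefficients, but only one unary real predicate $p$, whose range has positive length. Given a machine with $h$ states, we replace $p$ by an affine image with range $[0,4h+3]$.

A model determines a nonempty compact set $K$, the closure of the set of values of $p$. Every nonempty compact subset of the range arises in this way.

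A *positive formula* is built from rational linear inequalities $\ell\ge0$ using "and", "or", and quantifiers over $K$. Its *strict version* replaces each $\ell\ge0$ by $\ell>0$. We translate a positive formula into FOP by replacing $\ell(x,y,\dots)\ge0$ with $\ell(p(x),p(y),\dots)$, and "and", "or", $\forall$, $\exists$ with $\wedge$, $\vee$, $\bigwedge$, $\bigvee$.

Each translated subformula is a Lipschitz function of the $p$-values of its free variables. Its infima and suprema may therefore be taken over $K$, where they are attained. By induction, *the translation is nonnegative iff the formula holds in $K$, and positive iff the strict version holds.*

Allow counters to take the value $\infty$, which is nonzero and unaffected by increments and decrements. With $4^{-\infty}=0$, code a configuration by
$$[q,a,b]=4q+4^{-a}+2\cdot4^{-b}.$$
This code is injective. In its finite base-4 expansion, the digits above the units place give $q$. Among the other digits, $a$ locates the odd one and $b$ locates the one that is at least 2. A missing digit indicates $\infty$.

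A move $\pi$ from $q$ to $q'$ multiplies $(x,y)=(4^{-a},4^{-b})$ by factors $\alpha,\beta\in\{\frac14,1,4\}$. Its guard is empty, or is one of $x\ge\frac12$, $x\le\frac12$, $y\ge\frac12$, $y\le\frac12$.

Write $u\approx u'$ for $-\eta\le u-u'\le\eta$. Let $\Phi(\eta)$ be the positive formula saying that every $w\in K$ satisfies $w\ge100\eta$ and at least one of the following.

1. $w\approx1$.
2. $w\le\frac12$, and some $w'\in K$ has $w'\approx4w$.
3. There are $x,y,w'\in K$ with $x,y\le3$, and a move $\pi$ whose guard holds, such that $w\approx4q+x+2y$ and $w'\approx4q'+\alpha x+2\beta y$.

Call a configuration $(q,a,b)$ *present* if $4^{-a},4^{-b}\ge24\eta$ and $K$ has a point within $13\eta$ of $[q,a,b]$.

**Lemma 5.6.** *Let $0\le\eta\le\frac1{100}$, and let $K$ satisfy $\Phi(\eta)$. Then every present configuration is non-halting and has a present successor. If $\eta=0$, every point of $K$ above $3$ is a code.*

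*Proof.* We first show that every $w\in K$ with $w\le3$ is within $\eta$ of some $4^{-a}\ge99\eta$. If $w=0$, then $\eta=0$ and we take $a=\infty$.

Suppose $w>0$. Alternative 3 is impossible, since it forces $w\ge4-\eta$. So either $w\approx1$, or $K$ contains $w'\approx4w$, in which case $3w\le w'\le3$. Iterating, we reach a point within $\eta$ of $1$. If $w'$ is within $\eta$ of $4^{-a}$, then $w$ is within $\eta/2$ of $4^{-a-1}$. Backward induction thus puts $w$ within $\eta$ of a power, and that power is at least $w-\eta\ge99\eta$.

Now let $w\in K$ exceed $3$. Then alternative 3 holds, for some move $\pi$ from a state $q^*$ and some $x,y,w'$. The points $x,y$ are within $\eta$ of powers $4^{-a^*},4^{-b^*}\ge99\eta$. So $w$ is within $4\eta$ of $[q^*,a^*,b^*]$, which proves the last assertion.

Suppose $w$ witnesses that $(q,a,b)$ is present. Then $w>3$, and $[q,a,b]$ is within $17\eta$ of $[q^*,a^*,b^*]$. If $\eta=0$, the codes are equal. If $\eta>0$, both are integer multiples of the smallest of the four powers involved, which is at least $24\eta$, so again they are equal. Hence the two configurations coincide.

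Every $4^{-a}$ is either $1$ or at most $\frac14$, so an error of $\eta$ does not affect the guard. Thus $\pi$ is the move executed at $(q,a,b)$. The point $w'$ is within $(1+\alpha+2\beta)\eta\le13\eta$ of the successor's code. The successor's powers are at least $99\eta/4\ge24\eta$. □

**Lemma 5.7.** *With one unary real predicate and no other symbols, entailment is $\Pi^0_2$-hard, and feasibility and validity are $\Pi^0_1$-hard.*

*Proof.* Given an infinite run, let $C$ be the closure of its set of configurations in the compact space $\{1,\dots,h\}\times(\mathbb N\cup\{\infty\})^2$. The set $C$ contains no halting configuration. It is closed under the successor map, because that map is continuous. Therefore
$$K=\{0,1,\tfrac14,\tfrac1{16},\dots\}\cup\{[c]:c\in C\}$$
is compact and satisfies $\Phi(0)$. Combined with Lemma 5.6, this shows that for finite $a$, the machine runs forever from $(1,a,0)$ iff some $K$ satisfying $\Phi(0)$ contains $[1,a,0]=6+4^{-a}$.

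*Entailment.* The codes in the open interval $(6,8)$ are exactly the numbers $6+4^{-a}$ with $a$ finite. So $\Phi(0)$ entails "every $w$ has $w\le6$ or $w\ge8$" iff the machine is total. Apply (M3).

*Feasibility.* The formula "$\Phi(0)$ and some $w$ equals $7$" is feasible iff the run from $(1,0,0)$ is infinite. Apply (M1).

*Validity.* Let $\Psi$ say that there is $e\in K$ with $0\le e\le2$ such that, for $\eta=e/200$, the formula $\Phi(\eta)$ holds and some $w\in K$ has $w\approx7$.

If the strict version of $\Psi$ holds, then $0<\eta<\frac1{100}$ and $(1,0,0)$ is present. By Lemma 5.6, the run from $(1,0,0)$ is infinite and all its powers are at least $24\eta$. So its counters are bounded.

Conversely, suppose this run is infinite with counters at most $m$. Let $K$ consist of $1,\frac14,\dots,4^{-m}$ and the codes of the run, and take $e=4^{-m}$. Then the strict version of $\Psi$ holds.

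Thus the negative of the translation of $\Psi$ is valid iff the condition in (M2) fails. □

A real predicate of higher arity simulates a unary one through $p(x,\dots,x)$. If no real predicate has positive arity, all queries are tame. This gives our second dichotomy.

**Theorem 5.8.** *Fix a signature in which every range has more than one value. If all real predicates have arity zero, lifted Gomory cuts are sound and complete for all queries over it. Otherwise entailment over it is $\Pi^0_2$-complete.*

## 6 EXTENSIONS

**Feasibility and validity.** We can classify all three problems by signature. Consider finite signatures that have a predicate of positive arity, and in which every range has more than one value. Call a signature *monadic* if all its predicates and functions have arity at most one.

**Theorem 6.1.** *The three problems have the following complexity. Each named class denotes completeness for that class.*

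| Real predicate of positive arity | Monadic | Feasibility | Validity | Entailment |
|---|---|---|---|---|
| no | yes | decidable | decidable | decidable |
| no | no | $\Pi^0_1$ | $\Sigma^0_1$ | $\Sigma^0_1$ |
| yes | yes | $\Pi^0_1$ | $\Pi^0_1$ | $\Pi^0_2$ |
| yes | no | $\Pi^0_1$ | $\Pi^0_2$ | $\Pi^0_2$ |

*Proof.* We use two classical facts about first-order logic without equality [Börger et al., 1997]. Validity is decidable with unary predicates and unary functions [Löb, 1967]. It is $\Sigma^0_1$-complete with one binary relation.

*Monadic signatures.* Restrict each predicate to a given finite set of rational values. Then every formula takes values in a computable finite set. By induction, "the formula has value $t$" is expressible in classical logic, using one relation of the same arity for each predicate and value. So the restricted problems are decidable.

Lemma 5.2 now gives row 1, since validity is $0\models S$ and infeasibility is $S\models-1$.

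In row 3, a sentence that is negative in some model stays negative when its real predicates are rounded to a fine enough rational grid. So non-validity is in $\Sigma^0_1$. Lemma 5.7 and (5.1) give the rest of the row.

*Other signatures.* By shifting and rescaling, assume that integer ranges contain $0$ and $1$, and that real ranges are $[0,1]$. Let $p$ be a predicate of positive arity, real if possible, and put $r(x)=p(x,\dots,x)$. Define
$$b(x,y)=q(x,y,\dots,y)-\tfrac12$$
if there is a predicate $q$ of arity at least two. Otherwise there is a function $f$ of arity at least two, and we define $b(x,y)=r(f(x,y,\dots,y))-\frac12$.

For a classical formula $F$ in one binary relation $\in$, obtain $F^*$ by replacing $x\in y$ with $b(x,y)$, and the logical operations with $-,\wedge,\vee,\bigwedge,\bigvee$. Read $x\in y$ as $b(x,y)>0$. By induction, true formulas have $F^*\ge0$ and false ones have $F^*\le0$. If $|b|\ge\frac14$ everywhere, then also $|F^*|\ge\frac14$.

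In row 2, we have $|b|\ge\frac12$, and $b$ can represent any relation on two or more objects. Objects may be duplicated, since there is no equality. This gives the lower bounds, and Theorem 5.3 and Lemma 5.1 give the upper bounds.

In row 4, only hardness of validity remains. Let $x\in y$ on $\mathbb N$ mean that binary digit $x$ of $y$ is $1$. This relation is irreflexive, and equality, addition, and multiplication are definable from it (Ackermann's coding; see Kaye and Wong [2007]). So we can compute $\in$-formulas defining zero, successor, and the relations of the least model of $\mathcal H$.

Write $\mathcal H$ with relations for zero and successor, and add axioms saying that a zero exists and that every object has a successor. Substitute the definitions to obtain a sentence $\varphi$, which is true in $(\mathbb N,\in)$. Let $E(x,y)$ be the $\in$-formula saying that $G(x)$ holds and $y$ is a successor of $x$. Put
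$$T=\varphi^*\wedge\bigwedge x.\bigwedge y.\ \bigl(-E^*(x,y)\bigr)\vee\bigl(r(y)-r(x)\bigr).$$

If the machine is total, every model of $\varphi$ has an infinite $E$-chain. If $T=\gamma>0$, then $r$ grows by at least $\gamma$ at each step of that chain, which is impossible. So $-T$ is valid.

If $m$ is the first non-halting input, take $\mathbb N$ as the set of objects, and put $r(i)=i/(4m+4)$ for $i\le m+1$. We arrange that $b$ represents $\in$ with $|b|\ge\frac14$.

- In the predicate case, let $q(x,y,\dots,y)$ be the indicator of $x\in y$, except for the diagonal values just prescribed if $q=p$. These are at most $\frac14$.
- In the function case, set $r(m+2)=1$, and let $f$ return $m+2$ if $x\in y$ and $0$ otherwise.

The $E$-pairs are $(i,i+1)$ for $i\le m$, so $T>0$. Apply (M3). □

**Łukasiewicz logic.** The construction of Sec. 5.5 does not depend on having rational scalars in the language.

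**Corollary 6.2.** *Consider standard $[0,1]$-valued Łukasiewicz logic with one unary predicate and no functions, constants, or equality. Satisfiability with value $1$ and validity are $\Pi^0_1$-complete. Consequence from one premise is $\Pi^0_2$-complete.*

*Proof.* The connectives are expressible in FOP, which gives the upper bounds.

For the lower bounds, rescale $K$ to $[0,1]$ and clear denominators in each inequality $\ell\ge0$. For affine $\ell$ with integer coefficients, $\min(1,\max(0,\ell))$ is the truth function of an effectively constructible propositional formula [McNaughton, 1951].

Applying this to $1+\ell$ translates a positive formula into a sentence that has value $1$ iff the formula holds. Applying it to $\ell$ gives a sentence that has positive value iff the strict version holds. The three reductions of Lemma 5.7 therefore carry over. □

## 7 CONCLUSION AND FUTURE WORK

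Lifted Gomory cuts are sound and complete well beyond integer FOP. Whether a fragment is specified by its real coefficient patterns or by its signature, they are sound and complete for it whenever any effective procedure is. In all remaining cases, entailment is $\Pi^0_2$-complete.

We have treated these two kinds of restriction separately. Imposing both at once, or restricting quantifier prefixes, gives smaller fragments that we have not classified. The summation quantifier proposed by Gordon et al. and the control of proof search also remain to be studied.
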